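\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\sigma}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ur}{\mathrm{ur}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\title[A Uniform Height Gap in Abelian Extensions]{A Uniform Height Gap in Abelian and Central Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field of degree $d$. We show that every element of an abelian extension of $K$ has Weil height either $0$ or greater than $2^{-d-13}$. This improves the bound $3^{-d^2-2d-6}$ of Amoroso and Zannier. The gap is polynomial in $d$ whenever $K$ has a prime ideal whose norm is polynomial in $d$. We also determine, up to an absolute factor, the optimal constant in the theorem of Amoroso, David and Zannier over $\Q$: if the fixed field of the centre of the Galois group has local degree at most $d$ at $p$, the optimal gap has order $p^{-d}\log p$.
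\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

By Kronecker's theorem, the absolute logarithmic Weil height $h$ (see Definition \ref{whdef}) vanishes only at $0$ and at the roots of unity. Its positive values on $\overline{\Q}$ accumulate at $0$, but on certain infinite extensions of $\Q$ they do not. Amoroso and Dvornicich \cite{ad} proved that on the maximal abelian extension of $\Q$ they are at least $(\log 5)/12$. Amoroso and Zannier \cite{az1} found a gap for the maximal abelian extension $K^{\ab}$ of every number field $K$. In \cite{az2} they showed that this gap can be bounded in terms of the degree of $K$ alone.

\begin{theorem}[Amoroso--Zannier]\label{azthm}
Let $K$ be a number field of degree $d$. Every $\alpha\in K^{\ab}$ of positive height satisfies
\begin{equation*}
h(\alpha)>3^{-d^2-2d-6}.
\end{equation*}
\end{theorem}

To our knowledge this is the best published bound that depends only on $d$. Our first result replaces the quadratic exponent by a linear one, and is stronger than Theorem \ref{azthm} for every $d\geq 1$.

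\begin{theorem}\label{main}
Let $K$ be a number field of degree $d$ and let $\alpha\in K^{\ab}$ have positive height. Then
\begin{equation*}
h(\alpha)>2^{-d-13}.
\end{equation*}
Moreover, if $\p$ is any prime ideal of $K$, with norm $q$ and ramification index $e$ over $\Q$, then
\begin{equation}\label{anyprime}
h(\alpha)>\frac{1}{110\,e\,q\,d^2\log (3d)}.
\end{equation}
\end{theorem}

The number $2^{1/d}$ shows that no bound in terms of $d$ can exceed $(\log 2)/d$. Inequality \eqref{anyprime} gives a bound of this polynomial shape for large classes of fields.

\begin{corollary}\label{cor}
Let $K$ be a number field of degree $d\geq 2$ and let $\alpha\in K^{\ab}$ have positive height.
\begin{itemize}
\item[(i)] If $K/\Q$ is Galois and all elements of $\Gal(K/\Q)$ have order at most $m$, then $h(\alpha)>\bigl(110\cdot 2^m d^3\log(3d)\bigr)^{-1}$.
\item[(ii)] Assume the generalized Riemann hypothesis, and let $\Delta_K$ be the discriminant of $K$. Then $h(\alpha)>c\,\bigl(d^3\log(3d)\log^2|\Delta_K|\bigr)^{-1}$ with an absolute constant $c>0$.
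\item[(iii)] Let $y\geq 2$ and let $s$ be the number of primes up to $y$. Order the monic irreducible polynomials of degree $d$ in $\Z[X]$ by the largest absolute value of a coefficient. Outside a set of upper density at most $(3/4)^{s}$, they define fields $K$ for which every such $\alpha$ satisfies $h(\alpha)>\bigl(110\,y\,d^2\log(3d)\bigr)^{-1}$.
\end{itemize}
\end{corollary}

Bombieri and Zannier \cite{bz} proved a height gap of a different kind, for Galois extensions of $\Q$ with finite local degree at some prime. Amoroso, David and Zannier \cite{adz} combined the two situations. They showed that a Galois extension of a number field has a height gap as soon as the fixed field of the centre of its Galois group has finite local degree at one non-archimedean place. Their gap is uniform in the place, the local degree and the degree of the ground field.

For a prime $p$ and an integer $d\geq 1$, consider all Galois extensions $L/\Q$ such that the fixed field of the centre of $\Gal(L/\Q)$ has local degree at most $d$ at $p$. Let $\gamma(p,d)$ be the infimum of the positive heights that occur in these fields. The theorem of Amoroso, David and Zannier says that $\gamma(p,d)>0$. We determine its order of magnitude, uniformly in both variables.

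\begin{theorem}\label{sharp}
For every prime $p$ and every $d\geq 1$ we have
\begin{equation*}
2^{-12}\,\frac{\log p}{p^{d}}\leq \gamma(p,d)\leq 2\,\frac{\log p}{p^{d}}.
\end{equation*}
\end{theorem}

The lower bounds in both theorems come from one statement, Proposition \ref{general}. Its proof keeps the division into an unramified and a ramified case from \cite{ad}, and uses the congruence for ramified abelian extensions from \cite{az1,az2}. In each case we attach to $\alpha$ a number $\beta$ that is close to $1$ at a known share of the non-archimedean places. This share may be very small. The usual remedy is to raise $\beta$ to a high power of $p$, at a cost that is exponential in the inverse of the share. In Section 3 we use a Vandermonde polynomial instead, whose cost is polynomial. In Section 4 we construct $\beta$ in such a way that it is never a root of unity and the size of the residue field enters only once. The upper bound in Theorem \ref{sharp} is proved in Section 5.

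We do not prove a bound polynomial in $d$ for all fields of degree $d$. The fields left over are those without a prime ideal of small norm. By Theorem \ref{sharp}, the linear dependence on $q$ in Proposition \ref{general} cannot be improved, so these fields will require another argument.

\section{Definitions and Preliminaries}

For a place $u$ of a number field $M$, let $|\cdot|_u$ be the absolute value that extends the usual or the $p$-adic absolute value of $\Q$, and put
\begin{equation*}
n_u:=\frac{[M_u:\Q_u]}{[M:\Q]}.
\end{equation*}
The weights of the archimedean places add up to $1$, and the product formula reads $\sum_u n_u\log|x|_u=0$ for $x\in M^*$. We write $\log^+t=\log\max\{1,t\}$.

\begin{definition}\label{whdef}
The \emph{Weil height} of $\alpha\in M$ is
\begin{equation*}
h(\alpha):=\sum_u n_u\log^+|\alpha|_u .
\end{equation*}
The \emph{non-archimedean proximity to $1$} of $\beta\in M\setminus\{1\}$ is
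\begin{equation*}
P(\beta):=\sum_{u\nmid\infty}n_u\log^+\frac{1}{|\beta-1|_u}.
\end{equation*}
\end{definition}

Neither quantity depends on $M$. The height is invariant under Galois conjugation and under multiplication by roots of unity. For non-zero $\alpha,\beta$ and $n\in\Z$ it satisfies
\begin{equation}\label{hfacts}
h(\alpha\beta)\leq h(\alpha)+h(\beta),\qquad h(\alpha^n)=|n|\,h(\alpha),\qquad \sum_u n_u\bigl|\log|\alpha|_u\bigr|=2h(\alpha);
\end{equation}
see \cite[Chapter 1]{bg}.

Next let $F\subset\overline{\Q}_p$ be a finite extension of $\Q_p$ with ring of integers $\mco_F$, uniformizer $\pi$ and residue field of order $q$. Let $F^{\ur}$ and $F^{\ab}$ be its maximal unramified and maximal abelian extensions. Put $U^0=\mco_F^*$ and $U^n=1+\pi^n\mco_F$ for $n\geq 1$. Fix a Lubin--Tate formal group for $\pi$, with addition $\oplus$ and endomorphisms $[a]$ for $a\in\mco_F$. We use local class field theory in the following form.

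\begin{proposition}[\cite{lt}, \cite{se}]\label{lcft}
The reciprocity map $\rec:F^*\to\Gal(F^{\ab}/F)$ is a continuous homomorphism with the following properties.
\begin{itemize}
\item[(i)] The group $\rec(U^0)$ is the inertia group $\Gal(F^{\ab}/F^{\ur})$, and $\rec(\pi)$ induces $x\mapsto x^q$ on the residue field of $F^{\ab}$.
\item[(ii)] Let $n\geq 1$ and let $\omega$ generate the $\mco_F$-module of $\pi^n$-torsion points. The fixed field of $\rec(U^n)$ is $F^{\ur}(\omega)$, and its ring of integers is $\mco_{F^{\ur}}[\omega]$.
\item[(iii)] We have $\rec(a)\omega=[a^{-1}]\omega$ for $a\in U^0$. The non-zero $\pi$-torsion points have absolute value $|\pi|^{1/(q-1)}$.
\end{itemize}
\end{proposition}

The next congruence is a form of the one used by Amoroso and Zannier \cite{az1,az2}. We include its short proof.

\begin{lemma}\label{congruence}
Let $n\geq 1$, and let $x\in F^{\ab}$ be integral and fixed by $\rec(U^n)$. Then every $\s\in\rec(U^{n-1})$ satisfies
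\begin{equation*}
|\s(x)^q-x^q|\leq|\pi|.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\s=\rec(a)$ with $a\in U^{n-1}$. Then $\s\omega=\omega\oplus\eta$, where $\eta=[a^{-1}-1]\omega$ is killed by $[\pi]$. The power series $(X\oplus Y)-X$ is divisible by $Y$, so
\begin{equation*}
|\s\omega-\omega|\leq|\eta|\leq|\pi|^{1/(q-1)}.
\end{equation*}
The number $x$ is a polynomial in $\omega$ with coefficients in $\mco_{F^{\ur}}$, and $\s$ fixes these coefficients. Hence $|\s x-x|\leq|\pi|^{1/(q-1)}$. Since $q$ is a power of $p$, we have $\s(x)^q-x^q\equiv(\s x-x)^q$ modulo $p$. Therefore
\begin{equation*}
|\s(x)^q-x^q|\leq\max\bigl\{|p|,\,|\pi|^{q/(q-1)}\bigr\}\leq|\pi|.\qedhere
\end{equation*}
\end{proof}

\section{An Estimate between Height and Proximity to $1$}

The product formula for $\beta-1$ gives $P(\beta)\leq h(\beta)+\log 2$, which says nothing about the height when $P(\beta)\leq\log 2$. In this section we make the constant term as small as we like. Auxiliary polynomials and determinants of the kind used here are familiar from work on algebraic numbers close to $1$ at a single place; see Mignotte and Waldschmidt \cite{mw}, Amoroso \cite{am} and Bugeaud \cite{bu}.

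\begin{proposition}\label{vandermonde}
Let $\beta$ be an algebraic number of positive height. For every integer $m\geq 2$ we have
\begin{equation*}
P(\beta)\leq\frac{m+1}{3}\,h(\beta)+\frac{\log m}{m-1}.
\end{equation*}
\end{proposition}

\begin{proof}
Consider the monic polynomial
\begin{equation*}
V(X):=\prod_{0\leq i<j<m}(X^{j-i}-1)\in\Z[X].
\end{equation*}
Its degree is $D=(m^3-m)/6$, and it is divisible in $\Z[X]$ by $(X-1)^T$, where $T=m(m-1)/2$. All its zeros are roots of unity, so $V(\beta)\neq 0$.

For $z\in\C$ with $|z|=1$, the number $|V(z)|$ is the absolute value of the Vandermonde determinant $\det(z^{ij})_{0\leq i,j<m}$. By Hadamard's inequality it is at most $m^{m/2}$. The maximum principle, applied to $V(X)$ and to $X^DV(1/X)$, now gives
\begin{equation*}
\log|V(\beta)|_u\leq\tfrac{m}{2}\log m+D\log^+|\beta|_u
\end{equation*}
at every archimedean place $u$. At every non-archimedean place we have
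\begin{equation*}
\log|V(\beta)|_u\leq-T\log^+\frac{1}{|\beta-1|_u}+D\log^+|\beta|_u.
\end{equation*}
Indeed, for $|\beta|_u\leq 1$ this follows from the divisibility by $(X-1)^T$. For $|\beta|_u>1$ we have $|\beta-1|_u>1$ and $|V(\beta)|_u=|\beta|_u^D$. The product formula yields
\begin{equation*}
0\leq\tfrac{m}{2}\log m+D\,h(\beta)-T\,P(\beta),
\end{equation*}
and we divide by $T$.
\end{proof}

To record the best choice of $m$, we put
\begin{equation*}
\Psi(\lambda):=\frac{3}{8}\,\sup_{m\geq 2}\ \frac{1}{m+4}\left(\lambda-\frac{\log m}{m-1}\right)\qquad(\lambda>0),
\end{equation*}
where $m$ runs over integers. This function is non-decreasing.

\begin{lemma}\label{numerics}
Let $x\geq 1$ be a real number and $p$ a prime. Then
\begin{itemize}
\item[(i)] $\Psi\bigl(\tfrac{\log 2}{x}\bigr)>\bigl(110\,x^2\log(3x)\bigr)^{-1}$,
\item[(ii)] $\tfrac{1}{x}\Psi\bigl(\tfrac{\log 2}{x}\bigr)>\bigl(5000\cdot 2^{x-1}\bigr)^{-1}$,
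\item[(iii)] $\Psi(\log p)>(\log p)/56$.
\end{itemize}
\end{lemma}

\begin{proof}
Note first that $1<\log(3x)\leq\log 3+x-1\leq 1.1\,x$.

(i) Take $m=\lceil 8x\log(3x)\rceil+1$. Then $m\leq 8.8\,x^2+2\leq(3x)^{5/2}$, and so
\begin{equation*}
\frac{\log m}{m-1}\leq\frac{5}{16x}<\frac{\log 2}{2x}.
\end{equation*}
We also have $m+4\leq 8x\log(3x)+6\leq 14x\log(3x)$. Hence
\begin{equation*}
\Psi\Bigl(\frac{\log 2}{x}\Bigr)\geq\frac{3\log 2}{224\,x^2\log(3x)}>\frac{1}{110\,x^2\log(3x)}.
\end{equation*}

(ii) The function $x^42^{-x}$ has its maximum at $x=4/\log 2$, where it is less than $20.4$. Thus
\begin{equation*}
110\,x^3\log(3x)\,2^{1-x}\leq 242\,x^42^{-x}<5000,
\end{equation*}
and the claim follows from (i).

(iii) For $p\geq 3$ take $m=2$ and use $(\log p-\log 2)/6>(\log p)/21$. For $p=2$ take $m=7$ and use
\begin{equation*}
\tfrac{1}{11}\bigl(\log 2-\tfrac16\log 7\bigr)>0.0335>\tfrac{1}{21}\log 2.\qedhere
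\end{equation*}
\end{proof}

\section{Proof of the Lower Bounds}

Throughout this section $k$ is a number field and $L/k$ is a Galois extension, possibly infinite, with group $G$. We let $E$ be an intermediate field such that $Z:=\Gal(L/E)$ lies in the centre of $G$. Let $v$ be a place of $k$ above a prime $p$. We fix an embedding $L\subset\overline{\Q}_p$ that induces $v$, and write $|\cdot|$ for the resulting absolute value.

We assume that $F:=E\cdot\Q_p$ is a finite extension of $\Q_p$. Let $e$ be its ramification index over $\Q_p$, let $q$ be the order of its residue field, and let $\pi$ be a uniformizer.

\begin{proposition}\label{general}
Every $\alpha\in L$ of positive height satisfies
\begin{equation*}
h(\alpha)\geq\frac{\Psi(\lambda)}{e\,q},\qquad\text{where}\quad\lambda:=\frac{[k_v:\Q_p]}{[k:\Q]}\cdot\frac{\log p}{e}.
\end{equation*}
\end{proposition}

We may assume that $L$ contains the group $\mu$ of all roots of unity. Indeed, $\Gal(L(\mu)/k)$ embeds into $G\times\Gal(k(\mu)/k)$, and the second factor is abelian, so $\Gal(L(\mu)/E)$ is again central.

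Since $L/E$ is abelian, we have $L\subset F^{\ab}$ and a restriction map $\Gal(F^{\ab}/F)\to Z$. Let $I^n\subset Z$ be the image of $\rec(U^n)$, and let $\varphi\in Z$ be the image of $\rec(\pi)$. These automorphisms preserve $|\cdot|$. Proposition \ref{lcft} gives the following facts.
\begin{itemize}
\item The group $I^1$ is a pro-$p$ group, and the order of $I^0/I^1$ divides $q-1$.
\item Each element of $L$ is fixed by $I^n$ for all large $n$.
\item The elements of $L$ fixed by $I^0$ lie in $F^{\ur}$.
\item A root of unity $\xi$ of order prime to $p$ is fixed by $I^0$, and $\varphi(\xi)=\xi^q$.
\end{itemize}

We would like to apply Proposition \ref{vandermonde} to $(\s\alpha/\alpha)^q$ for an element $\s$ of inertia. This fails when $\s\alpha/\alpha$ is a root of unity, as happens for radicals. Roots of unity of $p$-power order will be removed by a preliminary modification of $\alpha$, which costs only a factor $4e$. Those of order prime to $p$ will cancel in the Frobenius quotient at no further cost. Removing roots of unity with an automorphism that acts on them as a power is a known device; see for example Habegger \cite{ha}. We split the argument into three lemmas.

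\begin{lemma}\label{kummer}
There is an $\alpha_1\in L$ with $0<h(\alpha_1)\leq 4e\,h(\alpha)$ and the following property: if $\s\in Z$ and $\s\alpha_1/\alpha_1$ is a root of unity, then its order is prime to $p$.
\end{lemma}

Fix such an $\alpha_1$. We call $\beta\in L$ \emph{admissible} if $0<h(\beta)\leq 2q\,h(\alpha_1)$ and
\begin{equation}\label{local}
\log^+\frac{1}{|\tau\beta-1|}\geq\frac{\log p}{e}-q\,\bigl|\log|\tau\alpha_1|\bigr|\qquad\text{for all }\tau\in G.
\end{equation}

\begin{lemma}\label{ramified}
Suppose that there are $n\geq 1$ and $\s\in I^{n-1}$ such that $I^n$ fixes $\alpha_1$ and $\s\alpha_1/\alpha_1$ is not a root of unity. Then $(\s\alpha_1/\alpha_1)^q$ is admissible.
\end{lemma}

\begin{lemma}\label{unramified}
If there are no such $n$ and $\s$, then $\varphi(\alpha_1)/\alpha_1^{\,q}$ is admissible.
\end{lemma}

We postpone the proofs of these lemmas and first derive the lower bounds from them.

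\begin{proof}[Proof of Proposition \ref{general}]
By Lemmas \ref{ramified} and \ref{unramified} there is an admissible $\beta$. Let $M\subset L$ be a finite Galois extension of $k$ that contains $\alpha_1$ and $\beta$. Each place $u$ of $M$ above $v$ is given by $x\mapsto|\tau x|$ for exactly $[M_u:k_v]$ elements $\tau\in\Gal(M/k)$. The weights $n_u$ of these places add up to $[k_v:\Q_p]/[k:\Q]$. Summing \eqref{local} with these weights and using \eqref{hfacts}, we get
\begin{equation*}
P(\beta)\geq\lambda-q\sum_{u\mid v}n_u\bigl|\log|\alpha_1|_u\bigr|\geq\lambda-H,\qquad\text{where } H:=2q\,h(\alpha_1).
\end{equation*}
Since $0<h(\beta)\leq H$, Proposition \ref{vandermonde} gives
\begin{equation*}
\lambda-\frac{\log m}{m-1}\leq\frac{m+4}{3}\,H\leq\frac{8(m+4)}{3}\,e\,q\,h(\alpha)
\end{equation*}
for every $m\geq 2$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
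Take $k=E=K$ and $L=K^{\ab}$, and let $v$ be the place of $\p$. Writing $q=p^f$, we have
\begin{equation*}
\lambda=\frac{ef}{d}\cdot\frac{\log p}{e}=\frac{\log q}{d}\geq\frac{\log 2}{d}.
\end{equation*}
So \eqref{anyprime} follows from Proposition \ref{general} and Lemma \ref{numerics} (i) with $x=d$.

Now choose $\p$ above $2$ and put $x=d/f$. Then $\lambda=(\log 2)/x$ and $1\leq e\leq x$. Moreover $f+x-1\leq fx=d$, because $(f-1)(x-1)\geq 0$. By Lemma \ref{numerics} (ii),
\begin{equation*}
h(\alpha)\geq\frac{1}{2^fx}\,\Psi\Bigl(\frac{\log 2}{x}\Bigr)>\frac{1}{5000\cdot 2^{f+x-1}}>2^{-d-13}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{sharp}]
Take $k=\Q$ and let $E$ be the fixed field of the centre of $G$. Write $q=p^f$. Then $ef\leq d$ and $\lambda=(\log p)/e$.

If $e=1$, Proposition \ref{general} and Lemma \ref{numerics} (iii) give $h(\alpha)>(\log p)/(56\,p^d)$. If $e\geq 2$, then $e+f-1\leq ef\leq d$ implies
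\begin{equation*}
2^{e-1}p^f\leq 2p^{e+f-2}\leq 2p^{d-1}.
\end{equation*}
We apply Lemma \ref{numerics} (ii) with $x=e$ and use $p>2.7\log p$. This yields
\begin{equation*}
h(\alpha)>\frac{1}{5000\cdot 2^{e-1}p^f}\geq\frac{p}{10^4\,p^d}>2^{-12}\,\frac{\log p}{p^d}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In each case we apply \eqref{anyprime}, noting that $e\leq d$.

(i) The residue degree of a prime above $2$ is the order of an element in a quotient of its decomposition group. It is therefore at most $m$, and $q\leq 2^m$.

(ii) Under the generalized Riemann hypothesis, every number field $K\neq\Q$ has a prime ideal of norm at most $C\log^2|\Delta_K|$, with $C$ absolute. This is the conditional bound for the least prime in the Chebotarev density theorem \cite{bs}, applied to the trivial extension $K/K$.

(iii) Choose a monic polynomial $R\in\F_p[X]$ of degree $d$ uniformly at random, and let $N$ be the number of its simple roots in $\F_p$. For distinct $a,b\in\F_p$, each of the pairs $(R(a),R'(a))$ and $(R(a),R(b))$ is uniformly distributed in $\F_p^2$. Hence $N$ has mean $1-1/p$, and $N^2$ has mean at most $2(1-1/p)$. By the Cauchy--Schwarz inequality, $N>0$ with probability at least $(1-1/p)/2\geq 1/4$.

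The irreducible polynomials have density $1$ among the monic integer polynomials of degree $d$. By the Chinese remainder theorem, those with no simple root modulo any prime $p\leq y$ have upper density at most $(3/4)^s$. Every other one has a root in $\Q_p$ for some $p\leq y$, by Hensel's lemma. The field it defines then has a prime with $e=1$ and $q=p\leq y$.
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{kummer}]
Let $\chi:Z\to\Z_p^*$ describe the action on roots of unity of $p$-power order. The absolute inertia group of $F$ has index $e$ in that of $\Q_p$, and the cyclotomic character maps the latter onto $\Z_p^*$. Hence $\chi(I^0)$ has index at most $e$ in $\Z_p^*$.

Among the first $e+1$ positive integers prime to $p$, two lie in the same coset of $\chi(I^0)$. Call them $b<a$. The $j$-th positive integer prime to $p$ is at most $2j-1$, so $a+b\leq 4e$. Choose $g\in I^0$ with $\chi(g)=a/b$, and put
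\begin{equation*}
\alpha_1:=g(\alpha)^b\,\alpha^{-a}.
\end{equation*}
By \eqref{hfacts},
\begin{equation*}
0<(a-b)\,h(\alpha)\leq h(\alpha_1)\leq(a+b)\,h(\alpha)\leq 4e\,h(\alpha).
\end{equation*}

Let $\s\in Z$ and put $z=\s\alpha/\alpha$. Since $\s$ and $g$ commute, we have $\s\alpha_1/\alpha_1=g(z)^bz^{-a}$. Suppose that this is a root of unity. Then $b\,h(z)=a\,h(z)$, so $z$ is itself a root of unity. Write $z=z_1z_2$, where $z_1$ has $p$-power order and $z_2$ has order prime to $p$. Then $g(z_1)^b=z_1^a$ and $g(z_2)=z_2$. Thus $\s\alpha_1/\alpha_1=z_2^{\,b-a}$ has order prime to $p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ramified}]
Put $\beta=(\s\alpha_1/\alpha_1)^q$. By assumption it is not a root of unity, and $h(\beta)\leq 2q\,h(\alpha_1)$ by \eqref{hfacts}.

Let $\tau\in G$ and $x=\tau\alpha_1$. Because $Z$ is central, $x$ is fixed by $I^n$ and $\tau\beta=(\s x/x)^q$. In particular $|\tau\beta|=1$. If $|x|\leq 1$, Lemma \ref{congruence} gives
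\begin{equation*}
|\tau\beta-1|\leq|\pi|\,|x|^{-q}.
\end{equation*}
If $|x|>1$, the same lemma applied to $x^{-1}$ gives
\begin{equation*}
|\tau\beta-1|=|(\tau\beta)^{-1}-1|\leq|\pi|\,|x|^{q}.
\end{equation*}
Since $-\log|\pi|=(\log p)/e$, both cases yield \eqref{local}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unramified}]
Let $n\geq 1$ be minimal such that $I^n$ fixes $\alpha_1$. By assumption, $c(\s):=\s\alpha_1/\alpha_1$ is a root of unity for every $\s\in I^{n-1}$. Its order is prime to $p$ by Lemma \ref{kummer}, so it is fixed by $I^0$. Consequently $c$ is a homomorphism on the finite group $I^{n-1}/I^n$.

If $n\geq 2$, this is a $p$-group, so $c$ is trivial. That contradicts the minimality of $n$. Hence $n=1$ and $c^{q-1}=1$, and therefore $\alpha_1^{\,q-1}$ is fixed by $I^0$.

Put $\beta=\varphi(\alpha_1)/\alpha_1^{\,q}$. By \eqref{hfacts},
\begin{equation*}
0<(q-1)\,h(\alpha_1)\leq h(\beta)\leq(q+1)\,h(\alpha_1)\leq 2q\,h(\alpha_1).
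\end{equation*}
The number $\beta$ is also fixed by $I^0$, since for $\s\in I^0$ we have
\begin{equation*}
\frac{\s\beta}{\beta}=\frac{\varphi(c(\s))}{c(\s)^q}=1.
\end{equation*}

Let $\tau\in G$ and $x=\tau\alpha_1$. Because $Z$ is central, $\tau\beta=\varphi(x)/x^q$, and both $\tau\beta$ and $x^{q-1}$ are fixed by $I^0$. They therefore lie in $F^{\ur}$, whose value group is $|\pi|^{\Z}$.

If $|x|\neq 1$, it follows that $(q-1)\bigl|\log|x|\bigr|\geq(\log p)/e$. The right-hand side of \eqref{local} is then negative, and there is nothing to prove. If $|x|=1$, then $\varphi(x)$ and $x^q$ have the same non-zero image in the residue field, so $|\tau\beta-1|<1$. As $\tau\beta\in F^{\ur}$, this forces $|\tau\beta-1|\leq|\pi|$, which is \eqref{local}.
\end{proof}

\section{A Construction for the Upper Bound}

In this section we complete the proof of Theorem \ref{sharp}. The examples are perturbations of $X^q-X$, a standard source of algebraic numbers with small local degree.

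\begin{lemma}\label{trinomial}
Let $q=p^d$, and let $L$ be the splitting field over $\Q$ of
\begin{equation*}
R(X):=X^q-X+p.
\end{equation*}
Then $L$ has local degree at most $d$ at $p$, and $R$ has a root $\alpha$ with
\begin{equation*}
0<h(\alpha)\leq\frac{\log(p+2)}{q}.
\end{equation*}
\end{lemma}

\begin{proof}
Modulo $p$, the polynomial $R$ splits into distinct linear factors over $\F_q$. By Hensel's lemma it splits over the unramified extension of $\Q_p$ of degree $d$. This proves the first claim.

Every complex root $z$ of $R$ satisfies $|z|^q-|z|\leq p$. The function $t^q-t$ is strictly increasing for $t\geq 1$, and $2^q-2\geq q\geq p$. Hence $|z|\leq 2$, and then $|z|^q\leq p+2$. The roots of $R$ are algebraic integers, so each of them has height at most $\log(p+2)/q$. Their product is $\pm p$, so none of them is zero and at least one is not a root of unity.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{sharp}]
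Let $L$ and $\alpha$ be as in Lemma \ref{trinomial}. The fixed field of the centre of $\Gal(L/\Q)$ is a subfield of $L$, so it has local degree at most $d$ at $p$. The same holds for the infinite extension $L(\mu)$, because $\Gal(L(\mu)/L)$ is central in $\Gal(L(\mu)/\Q)$. Since $p+2\leq p^2$, we conclude that
\begin{equation*}
\gamma(p,d)\leq h(\alpha)\leq\frac{\log(p+2)}{p^d}\leq 2\,\frac{\log p}{p^d}.\qedhere
\end{equation*}
\end{proof}

\end{document}
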